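\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Pa}{\mathbb P}
\newcommand{\Ea}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Gam}{Gamma}
\DeclareMathOperator{\Bet}{Beta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A Short Proof of the Ballisticity Criterion for\\
Dirichlet Random Walks on $\Z$ with Bounded Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slonim described random walks in i.i.d.\ Dirichlet environments on $\Z$ with bounded jumps in terms of two parameters, $\kappa_0$ and $\kappa_1$. The sign of $\kappa_1$ decides recurrence and transience. For $\kappa_1>0$, the Green function has a finite moment of order $s$ exactly when $s<\min(\kappa_0,\kappa_1)$, and the speed is positive exactly when $\min(\kappa_0,\kappa_1)>1$. We give a short, self-contained proof of all three statements. The main step is a deterministic bound on the Green function, obtained by integrating over the level sets of the escape probability.

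\medskip\noindent{\it MSC 2020:} 60K37, 60J10, 60G50\\
{\it Keywords:} random environment, Dirichlet distribution, bounded jumps, ballisticity, coarea formula
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns random walks on $\Z$ with bounded jumps whose transition probability vectors are independent and have a common Dirichlet law. Our aim is a simple proof of the known criterion for such a walk to be {\em ballistic}, that is, to have nonzero limiting speed.

For nearest-neighbor walks in i.i.d.\ environments on $\Z$, Solomon \cite{Solomon} found explicit criteria for transience and ballisticity. With longer jumps, the general criteria involve products of random matrices \cite{Key,Bremont} and can rarely be evaluated. Dirichlet environments are more tractable, largely because of a time-reversal property found by Sabot \cite{Sabot}; see \cite{Survey} for a survey. Tournier determined which moments of the Green function are finite on a finite graph \cite{Tournier09}. He also proved directional transience when the mean step is nonzero, and computed the law of an escape probability \cite{Tournier15}.

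Building on these results, Slonim \cite{Slonim} settled the Dirichlet model on $\Z$ with bounded jumps. Two mechanisms can slow the walk. It can be held in a finite trap, which is measured by a parameter $\kappa_0$, or it can backtrack over long distances, which is measured by a parameter $\kappa_1$. The difficulty is to show that each mechanism has exactly the predicted strength, and that their combination is no worse than the stronger of the two. The proof in \cite{Slonim}, the only one we know of, does this with a quantile coupling of two environments and with applications of Tournier's theorems to auxiliary graphs.

We use two observations instead. The first gives the upper bound on the Green function. Let $\varphi(x)$ be minus the logarithm of the probability of avoiding the origin from $x$, suitably truncated. Along an edge of transition probability $p$, the function $\varphi$ drops by at most $\log(1/p)$. On the other hand, apart from boundary effects, a level set of $\varphi$ either contains a finite trap or spans a long interval. In both cases the edges leaving it have total weight at least $\min(\kappa_0,\kappa_1)$. Integrating over the level then bounds the Green function by an explicit product.

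The second observation gives the lower bound. When the environment is built from gamma variables, both mechanisms are governed by a gamma variable, of shape $\kappa_0$ in one case and $\kappa_1$ in the other. Plain independence then does the work of the coupling.

\subsection{Model}

Fix integers $L,R\geq1$ and weights $\alpha_{-L},\dots,\alpha_R\geq0$ with $\alpha_{-L},\alpha_R>0$ and $\gcd\{i:\alpha_i>0\}=1$. Let $\G$ be the directed graph on $\Z$ with an edge $(x,y)$ of weight $\alpha_{y-x}$ whenever this number is positive. We then call $y$ a {\em successor} of $x$. The allowed steps generate $\Z$ as a semigroup, so any site can be reached from any other. Intervals of sites are understood to consist of integers. Put
\[
\ell=\max(L,R),\qquad I_k=(k,k+\ell],
\]
so that no edge jumps over $I_k$.

Attach to the edges independent variables $\gamma_{xy}\sim\Gam(\alpha_{y-x})$ of unit scale, and set $\gamma_{xy}=0$ for non-edges. The {\em Dirichlet environment} is
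\[
\omega(x,y)=\frac{\gamma_{xy}}{\gamma_x},\qquad\text{where }\gamma_x=\sum_y\gamma_{xy}.
\]
We write $P$ and $E$ for probability and expectation over the $\gamma_{xy}$. The {\em quenched} law $P_\omega^x$ is that of the Markov chain $(X_n)$ started at $x$ with transition matrix $\omega$. The {\em annealed} law is $\Pa=E[P_\omega^0(\cdot)]$, with expectation $\Ea$.

For a site or a set of sites $S$, let $H_S$ be the first time $n\geq0$ at which the walk is in $S$, and $\tilde H_S$ the first such time $n\geq1$. We abbreviate $H_{(-\infty,k]}$ to $H_{\leq k}$, and similarly for other half-lines. Let $N_x$ be the number of visits to $x$. The diagonal Green function is
\[
G_x=E_\omega^x[N_x]=\frac1{P_\omega^x(\tilde H_x=\infty)}.
\]
Each $G_x$ has the law of $G:=G_0$, and $E_\omega^z[N_x]\leq G_x$ for every $z$.

\subsection{Results}

The edges from $(-\infty,0]$ to $(0,\infty)$, and those in the opposite direction, have total weights
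\[
d^+=\sum_{i>0}i\alpha_i\qquad\text{and}\qquad d^-=\sum_{i<0}|i|\alpha_i.
\]
For $S\subset\Z$, let $\beta_S$ be the total weight of the edges from $S$ to its complement. A nonempty set $S$ is {\em strongly connected} if for all $x,y\in S$ there is a path of positive length from $x$ to $y$ inside $S$. Thus a single site qualifies only when $\alpha_0>0$, as in \cite{Slonim}. Define
\[
\kappa_0=\inf\{\beta_S:S\text{ finite and strongly connected}\},\qquad
\kappa_1=d^+-d^-,\qquad \kappa=\min(\kappa_0,\kappa_1).
\]
We prove the following statements, which are Theorems 1.1, 1.6 and 1.7 of \cite{Slonim}.

\begin{thm}\label{thm:transience}
$\Pa$--a.s., the walk tends to $+\infty$ if $\kappa_1>0$, tends to $-\infty$ if $\kappa_1<0$, and visits every site infinitely often if $\kappa_1=0$.
\end{thm}

\begin{thm}\label{thm:moments}
Let $\kappa_1>0$ and $s>0$. Then $E[G^s]<\infty$ if and only if $s<\min(\kappa_0,\kappa_1)$.
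\end{thm}

\begin{thm}\label{thm:ballistic}
Let $\kappa_1>0$. Then $X_n/n$ converges $\Pa$--a.s.\ to a constant $v\geq0$, and $v>0$ if and only if $\min(\kappa_0,\kappa_1)>1$.
\end{thm}

No result on random walks in random environments is assumed. We use only elementary Markov chain theory, the ergodic theorem, and the facts about gamma variables listed in Section \ref{sec:background}. The intermediate Theorems 1.4 and 1.5 of \cite{Slonim} and its algorithm for computing $\kappa_0$ are not needed, and we do not reprove them.

Several ingredients are borrowed. Lemma \ref{lem:reversal} and its proof come from \cite{Sabot,ST}. Lemma \ref{lem:01} is Key's zero--one law \cite{Key}. For $\kappa_1>0$, Lemma \ref{lem:gamma} is a reformulation of the one-dimensional case of \cite[Theorem 2]{Tournier15}, which for nearest neighbors goes back to \cite{CL}. Our derivation of it also covers $\kappa_1=0$, so recurrence needs no separate argument. Section \ref{sec:abstract} is a condensed version of the coalescence argument of \cite{Slonim,Slonim22}, which extends a criterion of Br\'emont \cite{Bremont}.

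The main changes are in Section \ref{sec:parameters}. Lemma \ref{lem:lower} replaces the coupling of \cite[Proposition 5.4]{Slonim}. Proposition \ref{prop:levels} replaces \cite[Lemmas 5.6 and A.1]{Slonim} and the appeal to \cite{Tournier09}. It is an application of the discrete coarea formula, and can be viewed as dual to the max-flow min-cut estimates of \cite{Sabot,BRS}. The last step, which selects the best of many independent blocks and applies H\"older's inequality, is adapted from \cite{Slonim}.

\section{Background on Dirichlet Environments}\label{sec:background}

If $Z\sim\Gam(a)$, then $E[e^{-\lambda Z}]=(1+\lambda)^{-a}$ for $\lambda\geq0$, and $E[Z^{-s}]<\infty$ exactly when $s<a$. If $Z_j\sim\Gam(a_j)$ are finitely many independent variables, their sum $Z$ is $\Gam(\sum a_j)$ and is independent of the Dirichlet vector $(p_j)=(Z_j/Z)$. In particular, sums of coordinates of $(p_j)$ are beta variables, and the product of independent $\Bet(a,b)$ and $\Gam(a+b)$ variables is $\Gam(a)$. Finally,
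\begin{equation}\label{eqn:dirichlet}
E\Big[\prod_jp_j^{\theta_j}\Big]=\frac{\Gamma(\sum a_j)}{\Gamma(\sum(a_j+\theta_j))}\prod_j\frac{\Gamma(a_j+\theta_j)}{\Gamma(a_j)}<\infty
\qquad\text{if all }\theta_j>-a_j.
\end{equation}

The construction of the environment makes sense on any finite directed graph with positive edge weights, with multiple edges allowed.

\begin{lem}\label{lem:reversal}
Consider a finite, strongly connected weighted graph in which the incoming and outgoing weights agree at each vertex. Split the edges entering a vertex $\partial$ into a set $D$ of weight $a>0$ and a remainder of weight $b>0$. Let $p$ be the quenched probability that the walk from $\partial$ makes its first return through $D$. Then $p\sim\Bet(a,b)$.
\end{lem}

\begin{proof}
The moment $E[p^n]$ is the total annealed probability of the closed paths made of $n$ excursions from $\partial$, each ending with an edge of $D$. Write $w_e$ for the weight of an edge $e$, and $w_x$ for the weight leaving $x$. By \eqref{eqn:dirichlet}, a path that uses each $e$ exactly $n_e$ times and leaves each $x$ exactly $n_x$ times has annealed probability
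\[
\frac{\prod_e w_e(w_e+1)\cdots(w_e+n_e-1)}{\prod_x w_x(w_x+1)\cdots(w_x+n_x-1)}.
\]
Reverse the path and all edges of the graph. The numbers $w_x$ are unchanged by hypothesis, and the $n_x$ are unchanged because the path is closed. So the probability is unchanged.

The reversed paths are exactly those made of $n$ excursions, each {\em beginning} with the reversal of an edge of $D$. Excursions are a.s.\ finite, so their total probability is $E[\check p^{\,n}]$, where $\check p\sim\Bet(a,b)$ is the quenched probability of such a first step in the reversed graph. Thus the bounded variables $p$ and $\check p$ have the same moments.
\end{proof}

\section{Recurrence and Transience}\label{sec:transience}

\begin{lem}\label{lem:01}
One of the following holds for $P$--a.e.\ $\omega$ and every starting point: $X_n\to+\infty$ a.s.; $X_n\to-\infty$ a.s.; or the chain is recurrent. Which one holds does not depend on $\omega$.
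\end{lem}

\begin{proof}
The function $f(x)=P_\omega^x(X_n\to+\infty)$ is harmonic. Let $M_k=\max_{I_k}f$. If $i<j<k$, a walk from $I_j$ a.s.\ visits $I_i\cup I_k$, so $M_j\leq\max(M_i,M_k)$. Suppose $P(M_0\leq c)>0$. By the ergodic theorem, a.s.\ $M_k\leq c$ for infinitely many $k$ of each sign, and hence for all $k$. It follows that all the $M_k$ a.s.\ equal one deterministic constant $M$. Then $f$ attains its maximum, so $f\equiv M$ by irreducibility. By martingale convergence, $f(X_n)$ tends to the indicator of $\{X_n\to+\infty\}$, so $M\in\{0,1\}$.

The same applies to $-\infty$. If both probabilities vanish, the chain is recurrent, because a transient irreducible chain with bounded jumps tends to $+\infty$ or to $-\infty$.
\end{proof}

The parameter $\kappa_1$ enters through the variable
\[
A=\sum_{x\leq0<y}\gamma_{xy}\,P_\omega^y(H_{\leq0}=\infty).
\]
If a mass $\gamma_{xy}$ is sent along each edge entering $(0,\infty)$ and then moves according to $\omega$, then $A$ is the mass that never comes back. Let $U=\sum_{x\leq0<y}\gamma_{xy}$ be the total mass sent.

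\begin{lem}\label{lem:gamma}
If the walk is recurrent or tends to $+\infty$, then $E[e^{-\lambda A}]=(1+\lambda)^{-\kappa_1}$ for all $\lambda\geq0$.
\end{lem}

\begin{proof}
Let $N\geq\ell$. Send mass into $[1,N]$ from both sides. The mass entering from the left is $U\sim\Gam(d^+)$, and that entering from the right is $U_N'=\sum_{y\leq N<x}\gamma_{xy}\sim\Gam(d^-)$. The parts of these that first exit on the opposite side are
\[
A_N=\sum_{x\leq0<y}\gamma_{xy}P_\omega^y(H_{>N}<H_{\leq0}),\qquad
B_N=\sum_{y\leq N<x}\gamma_{xy}P_\omega^y(H_{\leq0}<H_{>N}).
\]
Merge all sites outside $[1,N]$ into one vertex $\partial$, keeping only the edges with an endpoint in $[1,N]$. Incoming and outgoing weights agree at each vertex; at $\partial$ both equal $d^++d^-$. The quenched probability that an excursion from $\partial$ ends by exiting to the right is
\[
p=\frac{A_N+U_N'-B_N}{U+U_N'},
\]
and $p\sim\Bet(d^+,d^-)$ by Lemma \ref{lem:reversal}. Since $p$ depends only on the transition probabilities of the merged graph, it is independent of $U+U_N'\sim\Gam(d^++d^-)$. Therefore
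\begin{equation}\label{eqn:balance}
A_N+U_N'-B_N\sim\Gam(d^+).
\end{equation}

Now let $N\to\infty$. The walk leaves every finite interval, so $A_N\downarrow A$. By translation, $B_N$ has the law of $\sum_{y\leq0<x}\gamma_{xy}P_\omega^y(H_{\leq-N}<H_{>0})$, which tends to $0$ because $H_{>0}<\infty$ a.s. Hence $A_N+U_N'$ converges in law to $\Gam(d^+)$. As $A_N$ and $U_N'$ are independent, we get $E[e^{-\lambda A}](1+\lambda)^{-d^-}=(1+\lambda)^{-d^+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transience}]
If the walk is recurrent, then $A=0$, so $\kappa_1=0$ by Lemma \ref{lem:gamma}. If it tends to $+\infty$, it leaves $(-\infty,0]$ for a last time along some edge. Then $A>0$, so $\kappa_1>0$. By reflection, $\kappa_1<0$ if the walk tends to $-\infty$. These three cases are exhaustive by Lemma \ref{lem:01}.
\end{proof}

For the rest of the paper we assume $\kappa_1>0$. Thus $X_n\to+\infty$, $G<\infty$ a.s., and $A\sim\Gam(\kappa_1)$.

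\section{Ballisticity and the Green function}\label{sec:abstract}

\begin{prop}\label{prop:speed}
The ratio $X_n/n$ converges $\Pa$--a.s.\ to a constant $v\geq0$, and $v>0$ if and only if $E[G]<\infty$.
\end{prop}

\begin{proof}
Given $\omega$, run independent walks $Y^k$, $k\in\Z$, with $Y^k$ started at $k$ and stopped at the first time $\tau_k$ it exceeds $k$. Let $J(k)\in(k,k+R]$ be its endpoint, and call $O_k=\{k,J(k),J(J(k)),\dots\}$ the {\em orbit} of $k$. Concatenating the $Y^k$ along $O_0$ gives a walk $X$ with law $P_\omega^0$, and we keep the notation $\Pa,\Ea$ on this larger space. Then
\[
T_n:=H_{\geq n}=\sum_{k\in O_0,\ k<n}\tau_k.
\]
Each $Y^k$ can be generated from $\omega$ and an independent uniform variable attached to $k$. So the whole system is a shift-covariant function of an i.i.d.\ sequence, and is ergodic.

{\em Existence of the speed.} Write $1$ as a sum of allowed steps, and take the negative steps first. This gives a path $\pi$ from $0$ to $1$ that stays in $(-\infty,0]$ until its last step. Let $C_k$ be the event that $Y^j$ is the translate $j+\pi$ for every $j\in(k-R,k)$. On $C_k$, every orbit starting at or below $k$ contains $k$, since it meets $(k-R,k]$ and then advances by unit steps up to $k$.

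Let $\Xi$ be the set of sites that lie in $O_j$ for all sufficiently negative $j$. If $k\geq0$ and $C_k$ occurs, then $\Xi$ and $O_0$ both coincide with $O_k$ on $[k,\infty)$. Such a $k$ exists a.s., because $\Pa(C_0)>0$. The ergodic theorem for nonnegative variables now gives
\[
\frac{T_n}n\longrightarrow\mu:=\Ea[\tau_0\one_{\{0\in\Xi\}}]\qquad\text{a.s.},
\]
and $\mu\geq1/R$ because $T_n\geq n/R$. For $T_k\leq n<T_{k+1}$ we have $k-L(T_{k+1}-T_k)\leq X_n\leq k$. If $\mu<\infty$, then $T_{k+1}-T_k=o(k)$, so $X_n/n\to1/\mu$. If $\mu=\infty$, then eventually $0\leq X_n/n\leq k/T_k\to0$. So $v=1/\mu$.

{\em Comparison with the Green function.} It remains to show that, for some $c>0$,
\begin{equation}\label{eqn:chain}
c\,\Ea[\tau_0]\leq\mu\leq E[G]\leq\Ea[\tau_0].
\end{equation}

For the middle inequality, note that $T_n\leq\sum_{x<n}N_x$ and that $\sum_{x<0}N_x<\infty$ a.s. By Fatou's lemma, $\mu\leq\liminf_n\frac1n\sum_{x=0}^{n-1}\Ea[N_x]\leq E[G]$.

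For the last inequality, $N_0$ is at most the sum over $k\geq0$ of the number of visits of $Y^k$ to $0$. By translation, the $k$th term has the same mean as the number of visits of $Y^0$ to $-k$. These numbers add up to $\tau_0$.

For the first inequality, take $m\geq1$ so large that the quenched probability of $C_0$ depends only on the environment in $(-m,0]$. Let $D$ be the event that $Y^0$ begins with $m$ steps of size $-L$, and put $z=-mL$. On $D$, the walk $Y^0$ must still climb above $z$. Since $C_0$ implies $0\in\Xi$ and does not involve $Y^0$,
\[
\mu\geq E\big[P_\omega(C_0)\,P_\omega(D)\,E_\omega^z[H_{>z}]\big],
\]
where $P_\omega$ is the quenched law of $(Y^k)$. The first two factors are positive and depend only on sites above $z$. The third depends only on the remaining sites and has mean $\Ea[\tau_0]$. So we may take $c=\Pa(C_0\cap D)$.
\end{proof}

\section{Moments of the Green function}\label{sec:parameters}

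\subsection{Finite traps}

\begin{lem}\label{lem:traps}
The infimum defining $\kappa_0$ is attained and is positive. Moreover, $\beta_S\geq\kappa_0$ for every finite nonempty set $S$ in which each site has a successor in $S$.
\end{lem}

\begin{proof}
Finite strongly connected sets exist, since $\G$ has cycles. For each of them $\beta_S$ is positive and is a combination of the $\alpha_i$ with nonnegative integer coefficients. Only finitely many such combinations lie below any given bound, which proves the first claim.

For the second, let $S'$ be a minimal nonempty subset of $S$ with no edge to $S\setminus S'$. For $x\in S'$, the sites reachable from $x$ by paths of positive length in $S$ form another such set, contained in $S'$ and hence equal to it. So $S'$ is strongly connected. Every edge leaving $S'$ also leaves $S$, so $\beta_S\geq\beta_{S'}\geq\kappa_0$.
\end{proof}

The next lemma yields both lower bounds on $G$.

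\begin{lem}\label{lem:lower}
Let $F\subset\Z$ be finite and nonempty. Suppose $Z\sim\Gam(b)$ and $\zeta>0$ are independent, and $P_\omega^x(\tilde H_F=\infty)\leq Z/\zeta$ for all $x\in F$. Then $E[G^s]=\infty$ for all $s\geq b$.
\end{lem}

\begin{proof}
After each visit to $F$, the walk fails to return with probability at most $Z/\zeta$. So, for $x\in F$,
\[
\frac\zeta Z\leq\sum_{y\in F}E_\omega^x[N_y]\leq\sum_{y\in F}G_y.
\]
The left side has $s$th moment $E[\zeta^s]E[Z^{-s}]=\infty$, and each $G_y$ has the law of $G$.
\end{proof}

\begin{prop}\label{prop:kappa0}
If $s\geq\kappa_0$, then $E[G^s]=\infty$.
\end{prop}

\begin{proof}
Let $F$ be finite and strongly connected with $\beta_F=\kappa_0$. Put
\[
Z=\sum_{x\in F,\,y\notin F}\gamma_{xy}\sim\Gam(\kappa_0),\qquad
\zeta=\min_{x\in F}\sum_{y\in F}\gamma_{xy}>0.
\]
These involve disjoint sets of edges, so they are independent. From any $x\in F$, the probability of stepping out of $F$ is at most $Z/\gamma_x\leq Z/\zeta$. Apply Lemma \ref{lem:lower}.
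\end{proof}

\subsection{Backtracking}

\begin{prop}\label{prop:kappa1}
If $s\geq\kappa_1$, then $E[G^s]=\infty$.
\end{prop}

\begin{proof}
Let $F=(-R,0]$ and $\zeta=\min_{x\in F}\gamma_{x,x-L}$. The walk tends to $+\infty$ and cannot jump over $F$ from left to right. To avoid returning to $F$, it must therefore stay positive from time $1$ on. Thus, for $x\in F$,
\[
P_\omega^x(\tilde H_F=\infty)\leq\sum_{y>0}\omega(x,y)P_\omega^y(H_{\leq0}=\infty)\leq\frac A{\gamma_x}\leq\frac A\zeta.
\]
The variable $A\sim\Gam(\kappa_1)$ involves only edges with a positive endpoint, so it is independent of $\zeta$. Apply Lemma \ref{lem:lower}.
\end{proof}

In the other direction, consider the best chance of escaping to the right from $I_k$,
\[
q_k=\max_{y\in I_k}P_\omega^y(H_{\leq k}=\infty).
\]
It depends only on the sites above $k$, and its law does not depend on $k$. We have $A\leq Uq_0$, with $U$ independent of $q_0$. Hence $E[U^{-s}]E[q_0^{-s}]\leq E[A^{-s}]$, and so
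\begin{equation}\label{eqn:q}
E[q_k^{-s}]<\infty\qquad\text{for }0<s<\kappa_1.
\end{equation}

\subsection{Level sets and the characterization of ballisticity}

Define
\[
u(x)=P_\omega^x(\tilde H_0=\infty),\qquad\varphi(x)=-\log\max\big(u(x),u(0)\big).
\]
Then $0\leq\varphi\leq\varphi(0)=\log G$, and $u(x)=\sum_{y\neq0}\omega(x,y)u(y)$ for every $x$. We need two consequences.
\begin{enumerate}
\item[(a)] {\em For every edge $(x,y)$, we have $\varphi(x)-\varphi(y)\leq-\log\omega(x,y)$.} This is trivial if $\varphi(y)=\varphi(0)$. Otherwise $y\neq0$ and $\varphi(y)=-\log u(y)$, and it follows from $u(x)\geq\omega(x,y)u(y)$.
\item[(b)] {\em Every $x$ has a successor $y$ with $\varphi(y)\geq\varphi(x)$.} If $0$ is a successor, take $y=0$. Otherwise $u(x)$ is an average of $u$ over the successors of $x$.
\end{enumerate}
Write $\osc_I\varphi=\max_I\varphi-\min_I\varphi$, and let
\[
\eta_x=-\sum_{i:\,\alpha_i>0}\alpha_i\log\omega(x,x+i).
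\]
The $\eta_x$ are nonnegative and i.i.d., and \eqref{eqn:dirichlet} gives
\begin{equation}\label{eqn:eta}
E[e^{\lambda\eta_x}]<\infty\qquad\text{for }\lambda<1.
\end{equation}

\begin{prop}\label{prop:levels}
For every $k\geq\ell$,
\[
\log G\leq\frac1\kappa\sum_{x\in(-k,k]}\eta_x+\max_{I_k}\varphi+\osc_{I_{-k}}\varphi.
\]
\end{prop}

\begin{proof}
For real $t$, let $b(t)$ be the total weight of the edges $(x,y)$ with $x\in(-k,k]$ and $\varphi(x)>t\geq\varphi(y)$. By (a),
\begin{equation}\label{eqn:coarea}
\int_{-\infty}^\infty b(t)\,dt=\sum_{x\in(-k,k]}\sum_i\alpha_i\big(\varphi(x)-\varphi(x+i)\big)_+\leq\sum_{x\in(-k,k]}\eta_x.
\end{equation}
Suppose $\max_{I_k}\varphi\leq t<\varphi(0)$. We show that $b(t)\geq\kappa$ in each of two cases.

{\em Case 1: $\varphi>t$ on all of $I_{-k}$.} Fix $1\leq i\leq R$ with $\alpha_i>0$. Starting from any of the $i$ sites of $(-k,-k+i]$, take steps of size $i$ until $I_k$ is reached. At the start $\varphi>t$ and at the end $\varphi\leq t$, so one of these steps is counted in $b(t)$. The $i$ starting sites are distinct modulo $i$, so they give distinct edges. Hence $b(t)\geq\sum_{i>0}i\alpha_i=d^+\geq\kappa_1$.

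{\em Case 2: $\varphi\leq t$ on all of $I_{-k}$.} The set $S=\{x\in(-k,k]:\varphi(x)>t\}$ contains $0$ and misses $I_{-k}$, so the successors of its sites lie in $(-k,k]\cup I_k$. Since $\varphi\leq t$ on $I_k$, such a successor $y$ belongs to $S$ exactly when $\varphi(y)>t$. This shows that $b(t)=\beta_S$ and, by (b), that each site of $S$ has a successor in $S$. Lemma \ref{lem:traps} gives $b(t)\geq\kappa_0$.

The values of $t$ covered by neither case lie in an interval of length $\osc_{I_{-k}}\varphi$. So the integral in \eqref{eqn:coarea} is at least $\kappa\big(\varphi(0)-\max_{I_k}\varphi-\osc_{I_{-k}}\varphi\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Propositions \ref{prop:kappa0} and \ref{prop:kappa1} cover $s\geq\kappa$. So let $s<r<\kappa$.

Let $a$ be the smallest positive $\alpha_i$. Choose $K\geq\ell$ so that any site of $I_0$ can be joined to any other by a self-avoiding path in $(-K,K]$. Summing (a) along translates of these paths gives
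\[
\osc_{I_j}\varphi\leq\xi_j:=\frac1a\sum_{x\in(j-K,j+K]}\eta_x\qquad\text{for all }j\in\Z.
\]
For $k\geq\ell$ we also have $\max_{I_k}u\geq q_k$, so $\max_{I_k}\varphi\leq-\log q_k+\xi_k$. Proposition \ref{prop:levels} therefore yields
\[
\log G\leq V_k+W_k,\qquad\text{where}\quad
V_k=\frac1\kappa\sum_{x\in(-k,k]}\eta_x-\log q_k,\quad W_k=\xi_k+\xi_{-k}.
\]
The two terms of $V_k$ depend on disjoint sets of sites. By \eqref{eqn:q} and \eqref{eqn:eta}, $E[e^{rV_k}]<\infty$.

Now let $k$ range over $2K,4K,\dots,2nK$. The $W_k$ are then i.i.d., and $E[e^{\lambda W_k}]<\infty$ for $\lambda<a$. Averaging the bound over these $k$ gives
\[
\log G\leq\max_kV_k+\frac1n\sum_kW_k.
\]
Put $p=sr/(r-s)$, so that $s/r+s/p=1$, and choose $n>p/a$. By H\"older's inequality,
\[
E[G^s]\leq\Big(\sum_kE\big[e^{rV_k}\big]\Big)^{s/r}\Big(\prod_kE\big[e^{pW_k/n}\big]\Big)^{s/p}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ballistic}]
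By Proposition \ref{prop:speed}, the speed exists and is positive exactly when $E[G]<\infty$. By Theorem \ref{thm:moments}, this happens exactly when $\min(\kappa_0,\kappa_1)>1$.
\end{proof}

\end{document}
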